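# On the Distortion of Tight Embeddings into $\ell_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was recently shown that the $\ell_1$ norm on any $k$-dimensional subspace of $\mathbb R^n$ is preserved, up to a constant factor, by a weighted selection of $O(k)$ coordinates. This work studies the distortion incurred when only $k+r$ coordinates may be kept, for $1\le r\le k$. It is shown that distortion $O((k/r)\log(2k/r))$ is always attainable. In particular, every $k$-dimensional subspace of $L_1$ embeds into $\ell_1^{\lceil(1+\varepsilon)k\rceil}$ with distortion $O(\varepsilon^{-1}\log(2/\varepsilon))$, whereas earlier bounds were exponential in $1/\varepsilon$ even for the spaces $\ell_p^k$ with $1<p<2$. For weighted selections the bound is optimal up to the square root of the logarithm, since distortion $\Omega((k/r)\sqrt{\log(2k/r)})$ can be necessary when $r$ exceeds a constant multiple of $\sqrt k$. For the cuts of weighted graphs the logarithm disappears, and the optimal distortion is $\Theta(k/r)$.

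**Index Terms:** cut sparsifiers, linear codes over the real field, row sampling, subspaces of $L_1$, ultrasparsifiers, zonoids.

## I. Introduction

Replacing a sum of absolute values of linear forms by a short weighted subsum is a basic step in $\ell_1$ regression, in graph sparsification, and in the local theory of Banach spaces. Talagrand [19] showed that $O(k\log k)$ terms suffice for a constant-factor approximation of such a sum in $k$ variables, and Reis and Rothvoss [15] recently reduced this to $O(k)$. At least $k$ terms are needed for any finite approximation factor. Our subject is the growth of that factor as the number of terms approaches $k$.

The question goes back to Kashin [10], who showed that $\ell_2^k$ embeds into $\ell_1^{(1+\varepsilon)k}$ with a distortion that depends only on $\varepsilon$. In that case the optimal dependence is known and is polynomial [6]. Following work of Naor and Zvavitch [14], Johnson and Schechtman [9] used a theorem of Bourgain, Kalton, and Tzafriri [3] to obtain such "very tight" embeddings for all subspaces of $L_p$ with $1<p<2$. Friedland and Guédon [5] then gave a random construction for $\ell_p^k$. The bounds in [5] and [9] are exponential in $1/\varepsilon$. To our knowledge, the problem of obtaining a polynomial dependence has remained open in the literature, already for $\ell_p^k$.

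The same regime arises for graphs, where the approximating subgraphs are called ultrasparsifiers [17]. For a graph on $k+1$ vertices, the known spectral constructions with $k+r$ edges approximate all cuts within a factor of $(k/r)(\log k)^{1+o(1)}$ [11] or $(k/r)^{1+o(1)}$ [8].

We next fix some notation. Write $[n]=\{1,\dots,n\}$. A linear $[n,k]$ code over $\mathbb R$ is a $k$-dimensional subspace $\mathcal C\subseteq\mathbb R^n$. For $x\in\mathbb R^n$ and $S\subseteq[n]$, the restriction of $x$ to $S$ is denoted by $x_S$. A *weighting* is a vector $z\in\mathbb R^n$ with nonnegative entries. It has *distortion at most* $D$ on $\mathcal C$ if

$$\|x\|_1\;\le\;\sum_{j\in[n]}z_j|x_j|\;\le\;D\,\|x\|_1\qquad\text{for all }x\in\mathcal C. \tag{1}$$

Let $D_r(\mathcal C)$ be the least distortion of a weighting with at most $k+r$ nonzero entries. Let $D(k,r)$ be the supremum of $D_r(\mathcal C)$ over all codes of dimension $k$ and arbitrary length. The letters $c$ and $C$, with or without subscripts, denote positive absolute constants.

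In Section II we prove that

$$D(k,r)\le C\,\frac kr\,\ln\frac{2k}r ,\qquad 1\le r\le k,$$

and deduce the embedding theorem stated in the abstract. The main step concerns plain puncturing, with no weights, and its proof is elementary. The result of [15] is used only to reduce the length of the code to $O(k)$.

In Section III we show that $D(k,r)\ge ck/r$ throughout this range, and that

$$D(k,r)\ge c\,\frac kr\sqrt{\ln\frac{2k}r},\qquad C\sqrt k\le r\le k .$$

Thus the exponent of $k/r$ is exactly $1$, and a logarithmic factor is unavoidable. We do not determine the exact power of the logarithm.

In Section IV we turn to graphs, for which we obtain the exact order $k/r$.

## II. Puncturing via sampling

The main result of this section is the following.

**Theorem 1.** *Let $\mathcal C$ be a linear $[n,k]$ code over $\mathbb R$ and let $1\le r\le n$. There is a set $S\subseteq[n]$ with $|S|\le k+r$ such that*

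$$\|x\|_1\le C\,\frac nr\,\ln\frac{2n}r\cdot\|x_S\|_1\qquad\text{for all }x\in\mathcal C .$$

The proof rests on two lemmas.

### A. Partial information sets

The first lemma expands every codeword in a short list of vectors, each of which is small in both the $\ell_2$ and the $\ell_\infty$ norms. Its proof is a maximal-volume argument of the kind used for rank-revealing factorizations [7].

**Lemma 2.** *Let $\mathcal C$ be a linear $[n,k]$ code over $\mathbb R$ and let $\kappa\ge1$. There are a set $I\subseteq[n]$ with $|I|\le k$, codewords $\xi_i$ for $i\in I$, and an orthogonal projection matrix $\Pi$ with columns $\pi_1,\dots,\pi_n$, such that*

$$x=\sum_{i\in I}x_i\,\xi_i+\sum_{\ell\in[n]}x_\ell\,\pi_\ell\qquad\text{for all }x\in\mathcal C, \tag{2}$$

*and*

$$\|\xi_i\|_2^2\le\kappa,\qquad\|\xi_i\|_\infty\le1,\qquad\|\pi_\ell\|_2^2\le1/\kappa,\qquad\|\pi_\ell\|_\infty\le1/\kappa . \tag{3}$$

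*Proof.* Let $P$ be the orthogonal projection onto $\mathcal C$. For $I\subseteq[n]$, let $v(I)$ be the Gram determinant of the vectors $Pe_i$, $i\in I$, with $v(\emptyset)=1$. Let $\Pi^I$ be the orthogonal projection onto the subcode

$$\mathcal C^I=\{x\in\mathcal C:\ x_I=0\}.$$

This subcode is the orthogonal complement in $\mathcal C$ of the vectors $Pe_i$, $i\in I$. Hence

$$v(I\cup\{j\})=v(I)\cdot\Pi^I_{jj},\qquad j\notin I. \tag{4}$$

Choose $I$ to maximize $\kappa^{|I|}v(I)$, and put $\Pi=\Pi^I$. Since $v(I)>0$, the coordinates in $I$ are linearly independent on $\mathcal C$, and $|I|\le k$.

Comparing $I$ with $I\cup\{j\}$ gives $\Pi_{jj}\le1/\kappa$ for $j\notin I$, while $\Pi_{jj}=0$ for $j\in I$. The bounds on $\pi_\ell$ follow, because $\|\pi_\ell\|_2^2=\Pi_{\ell\ell}$ and $\Pi_{j\ell}^2\le\Pi_{jj}\Pi_{\ell\ell}$.

For $i\in I$, let $\xi_i$ be the unique codeword of $\mathcal C^{I\setminus\{i\}}$ that is orthogonal to $\mathcal C^I$ and has $i$th entry $1$. Then

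$$\Pi^{I\setminus\{i\}}=\Pi+\frac{\xi_i\xi_i^\top}{\|\xi_i\|_2^2},\qquad\text{so}\qquad\Pi^{I\setminus\{i\}}_{ii}=\frac1{\|\xi_i\|_2^2}.$$

By (4), comparing $I$ with $I\setminus\{i\}$ gives $\|\xi_i\|_2^2\le\kappa$. Comparing $I$ with $(I\setminus\{i\})\cup\{j\}$, for $j\notin I$, gives

$$\frac{(\xi_i)_j^2}{\|\xi_i\|_2^2}\le\Pi^{I\setminus\{i\}}_{jj}\le\Pi^{I\setminus\{i\}}_{ii}=\frac1{\|\xi_i\|_2^2}.$$

The entries of $\xi_i$ on $I$ are $0$ or $1$, so $\|\xi_i\|_\infty\le1$.

Finally, $x-\sum_{i\in I}x_i\xi_i$ belongs to $\mathcal C^I$, and every $\xi_i$ is orthogonal to $\mathcal C^I$. This difference therefore equals $\Pi x$, which is (2). ∎

*Remark 1.* If $\kappa>n$, then $\Pi$ has trace less than $1$, so $\Pi=0$. In this case (2) and (3) give $\|x\|_1\le n\|x_I\|_1$. This proves Theorem 1 for bounded $r$.

### B. A comparison inequality

The second lemma passes from linear forms to their absolute values. It is a discrete analog of Slepian's inequality, proved one coordinate at a time like the contraction principle (for both, see [12]). We will apply it to events whose probability may be very small.

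**Lemma 3.** *Let $y_1,\dots,y_n$ be independent symmetric random variables, each taking finitely many values. For any set $\mathcal X\subseteq\mathbb R^n$ and any function $\lambda:\mathcal X\to\mathbb R$,*

$$\Pr\Big\{\sum_jy_j|x_j|\le\lambda(x)\ \text{ for all }x\in\mathcal X\Big\}\ \ge\ \Pr\Big\{\sum_jy_jx_j\le\lambda(x)\ \text{ for all }x\in\mathcal X\Big\}.$$

*Proof.* Replace $x_j$ by $|x_j|$ for $j=1,\dots,n$ in turn. It suffices to show that no single replacement decreases the probability.

Condition on $t=|y_j|$ and on all the other variables. Let $A(x)$ be the sum of the other terms minus $\lambda(x)$. Before the replacement, the two equally likely signs of $y_j$ lead to the conditions

$$\sup_x\,(A(x)+tx_j)\le0\qquad\text{and}\qquad\sup_x\,(A(x)-tx_j)\le0 .$$

If at least one of them holds, then $\sup_x(A(x)-t|x_j|)\le0$. If both hold, then also $\sup_x(A(x)+t|x_j|)\le0$. Hence the number of successful signs does not decrease. ∎

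### C. Proof of Theorem 1

We compare two independent random samples of the coordinates. An entropy argument in the style of Beck [2] and Spencer [16], combined with Lemma 3, produces one sample that dominates many others on all codewords. That sample then dominates their average, which is bounded from below on nearly all coordinates. One-sided events of small probability also play a central role in [15], where they are obtained from a volume inequality.

By Remark 1 we may assume that $r\ge9$. Set

$$p=\frac r{3n},\qquad\beta=4\ln\frac{23}p,\qquad\kappa=\frac{134\,\beta}p,\qquad H=\frac{p^2n}{32},$$

so that $p\le1/3$ and $pn\ge3$. Apply Lemma 2 with this $\kappa$, and let $\mathcal A$ be the list consisting of the vectors $\xi_i/\kappa$ and $\pi_\ell$. It has at most $2n$ members, and each member $a$ satisfies

$$\|a\|_2^2\le1/\kappa\qquad\text{and}\qquad\|a\|_\infty\le1/\kappa .$$

*Step 1: Two samples agree on $\mathcal A$.* Let $\delta,\delta'\in\{0,1\}^n$ have independent entries, each equal to $1$ with probability $p$. For $a\in\mathcal A$, let $q_a(\delta)$ be the integer nearest to

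$$\frac4p\sum_ja_j(\delta_j-p),$$

with ties rounded down. A computation with Bernstein's inequality, given in the Appendix, bounds the entropy of $q_a(\delta)$ (in nats) by

$$8e^{-\beta/2}=\frac{8p^2}{529}. \tag{5}$$

The vector $q(\delta)=(q_a(\delta))_{a\in\mathcal A}$ therefore has entropy at most $H$. By Jensen's inequality,

$$\Pr\{q(\delta)=q(\delta')\}\ge e^{-H}.$$

When $q(\delta)=q(\delta')$, we have $|\langle a,\delta'-\delta\rangle|\le p/4$ for every $a\in\mathcal A$. By (2), it then follows that

$$\langle x,\delta'-\delta\rangle\le\lambda(x)\quad\text{for all }x\in\mathcal C,\qquad\text{where}\quad\lambda(x)=\frac p4\big(\kappa\|x_I\|_1+\|x\|_1\big).$$

The entries of $\delta'-\delta$ are independent and symmetric. By Lemma 3, the following event has probability at least $e^{-H}$:

$$\sum_j\delta'_j|x_j|\le\sum_j\delta_j|x_j|+\lambda(x)\qquad\text{for all }x\in\mathcal C. \tag{6}$$

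*Step 2: Fixing the first sample.* Let $g(\delta)$ be the conditional probability of (6) given $\delta$, so that $\mathbb E\,g\ge e^{-H}$. Call $\delta$ *sparse* if it has at most $2pn$ nonzero entries. By the Chernoff bound, $\delta$ fails to be sparse with probability at most $e^{-pn/3}$. We claim that some sparse $\delta$ satisfies $g(\delta)\ge e^{-4H}$.

*Case 1: $H\le1/4$.* Here $\mathbb E(1-g)\le H$, and $\delta$ is sparse with probability at least $1/2$. Hence some sparse $\delta$ has $g(\delta)\ge1-2H\ge e^{-4H}$.

*Case 2: $H>1/4$.* From $H\le pn/96$ and $pn\ge3$ we get $pn/3\ge H+\ln2$. Hence some sparse $\delta$ has

$$g(\delta)\ge e^{-H}-e^{-pn/3}\ge\tfrac12e^{-H}\ge e^{-4H}.$$

Fix such a $\delta$, and let $J$ be its support.

*Step 3: Averaging over the second sample.* Condition $\delta'$ on the event (6), and let $h_j$ be the conditional probability that $\delta'_j=1$. Averaging (6) gives

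$$\sum_jh_j|x_j|\le\|x_J\|_1+\lambda(x)\qquad\text{for all }x\in\mathcal C. \tag{7}$$

The relative entropy of the conditioned law of $\delta'$ with respect to its original law is $-\ln g(\delta)\le4H$. The original law is a product measure, so

$$\sum_jd(h_j\,\|\,p)\le4H,$$

where $d(\cdot\,\|\,\cdot)$ is the binary relative entropy. For $h\le p$ we have $d(h\,\|\,p)\ge(p-h)^2/(2p)$. Every index in the set $K=\{j:\ h_j<p/2\}$ thus contributes at least $p/8$ to the sum, and

$$|K|\le32H/p=pn .$$

The left-hand side of (7) is at least $(p/2)(\|x\|_1-\|x_K\|_1)$. Substituting the definition of $\lambda$ and rearranging, we obtain

$$\|x\|_1\le\kappa\|x_I\|_1+\frac4p\|x_J\|_1+2\|x_K\|_1\le2\kappa\|x_S\|_1,$$

where $S=I\cup J\cup K$. We have $|S|\le k+3pn=k+r$, and

$$2\kappa=3216\,\frac nr\,\ln\frac{69n}r .$$

This completes the proof of Theorem 1. ∎

### D. Codes of arbitrary length

We use the following case of the main theorem of [15]: *every linear code of dimension $k$ over $\mathbb R$ has a weighting of distortion at most $3$ with at most $C_0k$ nonzero entries.*

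**Theorem 4.** *For $1\le r\le k$,*

$$D(k,r)\le C\,\frac kr\,\ln\frac{2k}r .$$

*Proof.* Let $z$ be the weighting provided by [15]. The vectors $(z_jx_j)_{j:\,z_j>0}$, for $x\in\mathcal C$, form a code of dimension $k$ and of length between $k$ and $C_0k$. Apply Theorem 1 to that code to obtain a set $S$. A suitable multiple of the restriction of $z$ to $S$ then satisfies (1) with the stated bound. ∎

**Corollary 5.** *For $0<\varepsilon\le1$, every $k$-dimensional subspace of $L_1$ embeds linearly into $\ell_1^{\lceil(1+\varepsilon)k\rceil}$ with distortion at most*

$$C\,\varepsilon^{-1}\ln(2/\varepsilon).$$

*The same holds for every $k$-dimensional subspace of $L_p$ with $1\le p\le2$, and in particular for $\ell_p^k$, with $C$ independent of $p$.*

*Proof.* Approximating a basis by simple functions embeds a finite-dimensional subspace of $L_1$ into some $\ell_1^n$ with distortion at most $2$. Now apply Theorem 4 with $r=\lceil\varepsilon k\rceil$. The second assertion follows because $L_p$ embeds isometrically into $L_1$ for $1\le p\le2$. ∎

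*Remark 2.* Let $g_1,\dots,g_n$ be the columns of a generator matrix of $\mathcal C$. The map $u\mapsto\sum_j|\langle u,g_j\rangle|$ is the support function of the zonotope $\sum_j[-g_j,g_j]$. Theorem 4 therefore says that a zonotope in $\mathbb R^k$ is approximated within a factor of $O((k/r)\log(2k/r))$ by a sum of $k+r$ of its own segments, suitably rescaled.

## III. Lower bounds on the distortion

We start with an example that covers all values of $r$.

**Example 1.** Let $\mathcal C$ consist of the vectors $(x_u-x_v)_{u<v}$, where $x\in\mathbb R^{k+1}$. Its dimension is $k$, and its coordinates are the edges of the complete graph on $k+1$ vertices. Suppose that $z$ satisfies (1) and is supported on at most $k+r$ edges. We test (1) only on indicator vectors $x$.

The support of $z$ must be connected, so it consists of a spanning tree and at most $r$ further edges. The indicator of a single vertex shows that the edges at any one vertex have total weight at most $Dk$.

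Remove from the tree a vertex $v_0$ that leaves components of size at most $(k+1)/2$. Some union $A$ of these components satisfies $k/4\le|A|\le(k+1)/2$: either one component has at least $k/4$ vertices, or components can be accumulated until this size is first reached. Every edge of the support that leaves $A$ either meets $v_0$ or is one of the further edges. Hence

$$\frac{k(k+1)}8\le|A|\,(k+1-|A|)\le(r+1)Dk,$$

and so

$$D\ge\frac{k+1}{8(r+1)} . \tag{8}$$

We next show that random codes force an additional unbounded factor. Write $\operatorname{dist}_\infty(w,E)$ for the $\ell_\infty$ distance from a vector $w$ to a subspace $E$. Let $\theta(t)$ be the probability that a standard Gaussian variable exceeds $t$ in magnitude.

**Lemma 6.** *Let $E$ be a fixed $r$-dimensional subspace of $\mathbb R^m$, and let $\gamma$ be a standard Gaussian vector in $\mathbb R^m$. For $t>0$,*

$$\Pr\{\operatorname{dist}_\infty(\gamma,E)\le t\}\le2^r\binom mr\,(1-\theta(t))^{m-r}.$$

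*Proof.* If the distance is at most $t$, then the polytope $\{e\in E:\ \|\gamma-e\|_\infty\le t\}$ is nonempty and has a vertex $e$. At that vertex there are $r$ coordinates, linearly independent on $E$, in which $e_j=\gamma_j\pm t$.

Fix these coordinates and signs, for which there are at most $2^r\binom mr$ choices. Then $e$ is determined by the corresponding $r$ entries of $\gamma$. Each of the other $m-r$ entries must fall into a prescribed interval of length $2t$. These events are conditionally independent, and each has probability at most $1-\theta(t)$. ∎

We also need an estimate of Szarek [18]: *let $s_1\ge\dots\ge s_m$ be the singular values of an $m\times m$ matrix with independent standard Gaussian entries. For $1\le d\le m/2$,*

$$\Pr\{s_{m-d}>C_1d/\sqrt m\}\le C_2\,e^{-c_1d^2}. \tag{9}$$

**Theorem 7.** *For $C\sqrt k\le r\le k$, there is a linear $[2k,k]$ code $\mathcal C$ over $\mathbb R$ with*

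$$D_r(\mathcal C)\ge c\,\frac kr\sqrt{\ln\frac{2k}r}\,.$$

*Proof.* The distortion is always at least $1$, so we may assume that $k/r$ exceeds a large constant. Let $g_1,\dots,g_{2k}$ be independent standard Gaussian vectors in $\mathbb R^k$. Let $\mathcal C$ consist of the codewords

$$x(u)=(\langle u,g_j\rangle)_{j\in[2k]},\qquad u\in\mathbb R^k .$$

Put $m=\lceil k/2\rceil$ and $t=\sqrt{\ln(m/r)}$.

Consider a pair $T\subseteq S\subseteq[2k]$ with $|T|=m$ and $|S|=k+r$. Call the pair *good* if some codeword $x$ satisfies

$$x_{S\setminus T}=0,\qquad\|x_T\|_1=1,\qquad\|x\|_1\ge c_2\,kt/r, \tag{10}$$

where $c_2=1/(800\,eC_1)$. We first bound the probability that a fixed pair is not good.

Condition on the vectors $g_j$ with $j\in S\setminus T$. Almost surely, their orthogonal complement $U$ has dimension $m-r$. In an orthonormal basis of $U$, the map $u\mapsto x(u)_T$ is an $m\times(m-r)$ standard Gaussian matrix $A$. Let $E\subseteq\mathbb R^m$ be the orthogonal complement of its range. Let $W$ be the span of the left singular vectors belonging to its $r$ smallest singular values. There are three events to exclude.

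(i) Append $r$ Gaussian columns to $A$ and apply (9) with $d=2r$. Deleting columns does not increase any singular value. Hence, except with probability $C_2e^{-4c_1r^2}$,

$$\|A^\top w\|_2\le\frac{2C_1r}{\sqrt m}\,\|w\|_2\qquad\text{for all }w\in W. \tag{11}$$

(ii) By rotation invariance, given $E$, the subspace $W$ is distributed as the span of the projections onto $E^\perp$ of $r$ independent standard Gaussian vectors. Projecting onto $E^\perp$ preserves the $\ell_\infty$ distance from $E$ and does not increase the Euclidean norm.

We have $\theta(t)\ge c_3\sqrt{r/m}\,/t$. Since $m/r$ is large, the bound in Lemma 6 is at most

$$\exp\big(r\ln(2em/r)-(m-r)\theta(t)\big)\le e^{-2r}.$$

Also, a standard Gaussian vector in $\mathbb R^m$ has norm above $2\sqrt m$ with probability at most $e^{-m/2}$. These two probabilities sum to at most $e^{-r}$. The $r$ vectors are independent, so except with probability $e^{-r^2}$ there is a $w\in W$ with

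$$\|w\|_2\le2\sqrt m\qquad\text{and}\qquad\operatorname{dist}_\infty(w,E)>t. \tag{12}$$

Assume (11) and (12). By linear programming duality, there is a $y\in E^\perp$ with $\|y\|_1=1$ and $\langle y,w\rangle>t$. Write $y=Au$ with $u\in U$. Then

$$t<\langle u,A^\top w\rangle\le4C_1r\,\|u\|_2 . \tag{13}$$

(iii) The vector $u$ depends only on the $g_j$ with $j\in S$, and there are at least $m$ indexes outside $S$. The magnitudes of $m$ independent standard Gaussian variables sum to at most $b$ with probability at most $b^m/m!\le(eb/m)^m$. Hence, except with probability $100^{-m}\le10^{-k}$,

$$\|x(u)\|_1\ge\frac m{100\,e}\,\|u\|_2 .$$

Together with (13), this shows that $x(u)$ satisfies (10).

There are at most $9^k$ pairs $(T,S)$. So all pairs are good except with probability

$$9^k\big(C_2e^{-4c_1r^2}+e^{-r^2}+10^{-k}\big),$$

which is less than $1/2$ when $r\ge C\sqrt k$ and $C$ is large. In addition, with probability tending to $1$, all the norms $\|g_j\|_2$ lie in $[\sqrt k/2,\,2\sqrt k]$. Fix a realization with both properties.

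Now let $z$ satisfy (1) and have at most $k+r$ nonzero entries. Averaging the right inequality in (1) over $x=x(u)$, with $u$ uniform on the unit sphere, gives

$$\sum_jz_j\|g_j\|_2\le D\sum_j\|g_j\|_2 .$$

Thus $\sum_jz_j\le8Dk$, and at most $k/2$ entries of $z$ exceed $16D$. We can therefore choose a pair $(T,S)$ such that $S$ contains the support of $z$ and $z_j\le16D$ on $T$. For the codeword in (10), the left inequality in (1) gives

$$c_2\,kt/r\le\|x\|_1\le\sum_jz_j|x_j|\le16D,$$

which proves the theorem. ∎

*Remark 3.* Theorem 7 separates $\ell_1$ from $\ell_2$. For the $\ell_2$ norm, a weighted selection of $k+r$ coordinates always attains distortion $O(k/r)$, by the theorem of Batson, Spielman, and Srivastava [1].

*Remark 4.* The lower bounds in this section concern weighted selections of coordinates. They do not apply to arbitrary linear embeddings. For those, the space $\ell_2^k$ requires distortion of order $\sqrt{\varepsilon^{-1}\ln(2/\varepsilon)}$ when $k$ is large [6]. The optimal exponent of $1/\varepsilon$ in Corollary 5 therefore lies between $1/2$ and $1$.

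## IV. Cuts in weighted graphs

Let $G$ be a connected graph with $k+1$ vertices and positive edge weights $w_e$. For a real function $x$ on the vertices and a weighting $z$ of the edges, define

$$N_z(x)=\sum_{e=\{u,v\}}z_e\,w_e\,|x_u-x_v| .$$

We write $N$ when all $z_e$ equal $1$, and $N_F$ when $z$ is the indicator of an edge set $F$. Integration over the level sets of $x$ shows that an inequality between two such expressions holds for all $x$ if and only if it holds for all indicator vectors. Hence, for the $k$-dimensional code of vectors $(w_e(x_u-x_v))_e$, condition (1) says that all cuts are preserved within a factor of $D$.

We will use the following extension of [1], due to de Carli Silva, Harvey, and Sato [4]: *for positive semidefinite $d\times d$ matrices $B_e$, there are numbers $s_e\ge0$, at most $C_3d$ of them nonzero, such that*

$$\sum_eB_e\ \preceq\ \sum_es_eB_e\ \preceq\ 2\sum_eB_e . \tag{14}$$

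In a spanning forest with one root in each tree, let $\rho(u)$ denote the root of the tree containing $u$. For an edge $e=\{u,v\}$ of $G$, let $R(e)$ be the symmetric difference of the forest paths from $u$ to $\rho(u)$ and from $v$ to $\rho(v)$. The next lemma, proved in the Appendix, uses tree decompositions similar to those in [13] and [17].

**Lemma 8.** *Suppose that $G$ has $n$ edges, and let $1\le\kappa\le n$. There are a rooted spanning forest $F$ and a family $\mathcal B$ of edge sets such that the following hold.*

*(i) The number of roots plus $|\mathcal B|$ is at most $10n/\kappa$.*

*(ii) Every member of $\mathcal B$ has at most $2\kappa$ edges, and every edge of $G$ lies in some member.*

*(iii) For every $f\in F$, the set $\{e:\ f\in R(e)\}$ is contained in a member of $\mathcal B$.*

*(iv) If $f\in R(e)$, then $w_f\ge w_e$.*

**Theorem 9.** *Let $1\le r\le k$. Every connected weighted graph on $k+1$ vertices has a reweighted subgraph with at most $k+r$ edges that preserves all cuts within a factor of $Ck/r$. For the complete graph, the factor must be at least $ck/r$.*

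*Proof.* The lower bound is (8).

For the upper bound, first apply (14) to the Laplacians of the individual edges. At the cost of a factor of $2$, we may then assume that $G$ has $n=O(k)$ edges. If $r<10C_3$, a maximum-weight spanning tree $T$ suffices. Indeed, no edge is heavier than any edge on the tree path between its endpoints, so $N_T\le N\le nN_T$.

Otherwise, apply Lemma 8 with $\kappa=10C_3n/r$, where we may assume that $C_3\ge1$. Associate with each edge $e=\{u,v\}$ a block-diagonal matrix $B_e$ with two blocks:

- The first block is indexed by the roots. It is the Laplacian of an edge of weight $w_e$ between $\rho(u)$ and $\rho(v)$, and is zero if these roots coincide.
- The second block is diagonal and is indexed by $\mathcal B$. It has a $1$ for each member that contains $e$, and $0$ elsewhere.

By (i) and (14), we obtain a weighting $s$ with at most $r$ nonzero entries. The second block shows that $s$ sums to at most $4\kappa$ on every member of $\mathcal B$. In particular, $s_e\le4\kappa$ for all $e$.

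Given $x$, define $\bar x$ by $\bar x_u=x_{\rho(u)}$. The first block, applied to the level sets of $\bar x$, gives

$$N(\bar x)\le N_s(\bar x).$$

The difference of $x-\bar x$ across an edge $e$ is a signed sum of the differences of $x$ across the edges of $R(e)$. By (ii)–(iv), it follows that

$$N(x-\bar x)\le2\kappa N_F(x)\qquad\text{and}\qquad N_s(x-\bar x)\le4\kappa N_F(x).$$

Combining these inequalities,

$$N(x)\le N_s(\bar x)+2\kappa N_F(x)\le N_s(x)+6\kappa N_F(x)\le10\kappa N(x).$$

The weighting $s+6\kappa\mathbf 1_F$ thus has distortion at most $10\kappa=O(k/r)$, and it is supported on at most $k+r$ edges. ∎

## Appendix: Added proofs

*Proof of the entropy bound (5).* Write $q=q_a(\delta)$ and $Y=\sum_ja_j(\delta_j-p)$. The terms of $Y$ are independent, have mean zero, and are bounded in magnitude by $1/\kappa$. Their total variance is at most $p/\kappa$.

For an integer $s\ge1$, the inequality $|q|\ge s$ implies $|Y|\ge(s-\tfrac12)p/4\ge sp/8$. By Bernstein's inequality,

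$$\Pr\{|q|\ge s\}\le2\exp\left(-\frac{(sp/8)^2}{2p/\kappa+sp/(12\kappa)}\right)\le2e^{-s\kappa p/134}=2e^{-\beta s}.$$

Summing over $s$ gives $\mathbb E|q|\le4e^{-\beta}$. Now compare the law of $q$ with the law on $\mathbb Z$ that is proportional to $e^{-\beta|s|}$. Since relative entropy is nonnegative, the entropy of $q$ is at most

$$\beta\,\mathbb E|q|+\ln\sum_{s\in\mathbb Z}e^{-\beta|s|}\le4(\beta+1)e^{-\beta}\le8e^{-\beta/2}. \qquad∎$$

*Proof of Lemma 8.* Let $T$ be a maximum-weight spanning tree, rooted arbitrarily. Process the vertices from the leaves upward. Assign to each vertex its degree in $G$ plus the values of its unmarked children, and mark it if the result exceeds $\kappa$. This marks at most $2n/\kappa$ vertices. Then mark the root of $T$ and all lowest common ancestors of marked vertices.

The resulting set $Q$ of marked vertices has at most $4n/\kappa+2$ elements. Each component of $T-Q$ meets at most $\kappa$ edges of $G$. It also has at most two neighbors in $Q$, since two marked vertices hanging from it would have their lowest common ancestor inside it.

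Partition the edges of $T$ into *pieces*. A piece is either a component of $T-Q$ together with the tree edges attaching it to $Q$, or a single tree edge between two marked vertices. If a piece contains two marked vertices, call the path between them its *spine*, and delete a lightest edge of the spine. The remaining edges form a forest $F$ with exactly one marked vertex in each tree. Take the marked vertices as the roots.

List the sets of edges of $G$ that meet the individual components of $T-Q$, together with all singleton edge sets. Each listed set has size at most $\kappa$, and their sizes sum to at most $3n$. Merge them greedily into at most $3n/\kappa+1$ sets of size at most $2\kappa$, and let these sets form $\mathcal B$. This gives (i) and (ii).

The forest path from an unmarked vertex to its root stays within the piece of that vertex. So if $f\in R(e)$, then $e$ meets the component of $T-Q$ whose piece contains $f$. This gives (iii).

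For (iv), let $e=\{u,v\}$, and let $P$ be the path from $u$ to $v$ in $T$. By the maximality of $T$, all edges of $P$ have weight at least $w_e$. If $\rho(u)=\rho(v)$, then $R(e)=P$ and we are done. Otherwise, by symmetry, it suffices to consider the forest path from $u$ to $\rho(u)$.

If $P$ passes through $\rho(u)$, then it contains that path. If it does not, then $P$ leaves the tree of $u$ through the deleted edge $f_0$ of the piece containing $u$. In that case the forest path from $u$ to $\rho(u)$ follows $P$ as far as the spine and then runs along the spine. All edges of the spine have weight at least $w_{f_0}\ge w_e$, as required. ∎
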